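# A short proof of the limit theorems for maxima and first passage times of decoupled random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov, Kabluchko and Wachtel proved eight functional limit theorems, covering five tail regimes, for the maxima and first passage times of a decoupled random walk. We derive all of them, in the $J_1$-topology, from two elementary lemmas. The first reduces both functional limits to the convergence of one sum of tail probabilities. The second estimates these probabilities in every regime by Lindeberg's replacement method. We use no large deviation theorem, no Berry–Esseen bound and no convergence of point processes. The argument also gives the optimal tail condition for the Gumbel regime.

## 1. Introduction

### 1.1. The theorem

Let $\xi\ge0$ be nondegenerate, with tail $\bar F(u)=\mathbb P(\xi>u)$, mean $\mu$ and variance $\sigma^2$. Let $S_k$ be the sum of $k$ independent copies of $\xi$. The *decoupled random walk* is a sequence of independent variables $\hat S_k$ with $\hat S_k\overset d=S_k$. Put
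$$M(u)=\max_{1\le k\le u}\hat S_k,\qquad \tau(x)=\inf\{k\ge1:\hat S_k>x\},$$
with $M(u)=0$ for $u<1$. Write $\mathrm{RV}_\alpha$ for the condition $\bar F(u)\sim u^{-\alpha}\ell(u)$ with $\ell$ slowly varying. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

There are five regimes. In each, $v\to\infty$ and $a=a(v)\to\infty$.

1. $\mathrm{RV}_\alpha$ holds with $0<\alpha<2$, or with $\alpha=2$ and $\ell\to\infty$. Choose $a$ with $v^2\bar F(a)\to1$.
2. $\mathrm{RV}_2$ holds. Choose $a$ as in regime 1, and replace $\hat S_k$ by $\hat S_k-\mu k$ throughout.
3. $\mathrm{RV}_\alpha$ holds with $2<\alpha<3$, or with $\alpha=3$ and $\ell(u)/\log u\to\infty$. Choose $a$ with $va\bar F(a)\to1$, and put $m=\mu v$.
4. $\bar F(u)=o(u^{-3}\log u)$. Put $a=\sigma\sqrt{v/\log v}$ and $m=\mu v+\sigma\sqrt v\,\Phi^{-1}(1-1/a)$.
5. $\bar F(u)\sim Au^{-3}\log u$ with $A>0$. Put $a=\sqrt{(A/2)v\log v}$, $m=\mu v$ and $r=\sigma\sqrt{2/A}$.

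In regimes 1 and 2, define
$$X_v(t)=\frac{M(tv)}a,\qquad Y_v(y)=\frac{\tau(ya)}v\qquad(t,y\ge0).$$
In regimes 3–5, define
$$X_v(t)=\frac{M(v+ta)-m}a,\qquad Y_v(y)=\frac{\tau(m+ya)-v}a\qquad(t,y\in\mathbb R).$$

The limits are described by an interval $I$, a *barrier* $\beta$, and a function $\Lambda$ on $U=\{(t,y)\in I^2:y>\beta(t)\}$.

| Regime | $I$ | $\beta(t)$ | $\Lambda(t,y)$ |
|---|---|---|---|
| 1, 2 | $(0,\infty)$ | $-\infty$ | $t^2y^{-\alpha}/2$ |
| 3 | $\mathbb R$ | $\mu t$ | $(y-\mu t)^{1-\alpha}/(\mu(\alpha-1))$ |
| 4 | $\mathbb R$ | $-\infty$ | $e^{\mu t-y}/\mu$ |
| 5 | $\mathbb R$ | $\mu t+r$ | $(y-\mu t)^{-2}/(2\mu)$ |

Set $\Lambda(t,y)=\infty$ for $y<\beta(t)$. Let $\nu$ be the measure on $U$ with density $-\partial_t\partial_y\Lambda$. For $(t,y)\in U$ it gives mass $\Lambda(t,y)$ to the quadrant
$$Q(t,y)=\{(s,\eta)\in I^2:s\le t,\ \eta>y\}.$$
Let $(t_i,y_i)$ be the points of a Poisson process with intensity $\nu$, and put
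$$X(t)=\max\Big\{\beta(t),\sup_{t_i\le t}y_i\Big\},\qquad Y(y)=\inf\{t\in I:X(t)>y\}.$$
In regimes 1 and 2, put $X(0)=Y(0)=0$. Poisson void probabilities give
$$\mathbb P(X(t)\le y)=\mathbb P(Y(y)>t)=e^{-\Lambda(t,y)},\qquad t,y\in I,\ y\ne\beta(t).\tag{1}$$

**Theorem.** *In every regime, $X_v\Rightarrow X$ and $Y_v\Rightarrow Y$ in the $J_1$-topology. The path space is $D[0,\infty)$ in regimes 1 and 2, and $D(\mathbb R)$ in regimes 3–5.*

### 1.2. Previous work

Decoupled random walks were introduced by Alsmeyer, Iksanov and Kabluchko [1], who proved strong laws for $M$ and $\tau$. The Theorem is due to Iksanov, Kabluchko and Wachtel [5, Theorems 1.1–1.3 and 1.5–1.9], under a stronger hypothesis in regime 4: either $\mathbb E\xi^3<\infty$, or $\mathrm{RV}_3$ with $\ell(u)=o(\log u)$.

To match their notation, put $j_i=y_i-\mu t_i$ in regimes 3 and 5, and $j_i=y_i$ otherwise. In regime 3 the $t_i$ are dense, so the maximum with $\beta$ can be omitted. Their parametrization of the passage times is recovered in Section 4.3.

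Our statement corrects three slips in [5].

- The centering in regime 4 is printed there as $\sigma(\mu v+\sqrt v\,\Phi^{-1}(1-1/a))$. Its leading term must be $\mu v$, since $M(v)/v\to\mu$ by [1].
- The constant $r$ is printed as $\sqrt{2/A}$. This formula and the previous one agree with ours when $\sigma=1$.
- A minus sign is missing from the exponent in two of the formulas for the law of $Y(y)$.

The proof in [5] is the only one I know. Its tail estimates rest on four imported results: a large deviation theorem of Berger, a Fuk–Nagaev inequality, Nagaev's asymptotic formula [8, Theorem 1.9], and the nonuniform Berry–Esseen inequality. It then establishes four point process limits and applies continuity theorems for maximum functionals. Outside regime 4, it obtains the passage time limits in the $M_1$-topology and then lifts them to $J_1$.

### 1.3. What is new

The main contribution is the proof.

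- Lemma 1 replaces the point process limits, the continuity theorems and the lifting from $M_1$ by one count of close pairs of points. It treats maxima and passage times together, including the boundary regime 5.
- Lemma 2 replaces all four imported tail estimates. It is proved from Taylor's formula.

As a by-product, regime 4 needs neither regular variation nor a third moment. Section 5 shows that its hypothesis is necessary among laws of finite variance.

Both lemmas have antecedents. The principle that marginal convergence of maxima implies functional convergence goes back to Lamperti [6]. Weissman [10] extended it to nonidentically distributed variables, and Resnick [9] treated inverses in the i.i.d. case. Both used point processes. Lemma 2 has the form "Gaussian tail plus one big jump" of Nagaev's formula. Its method is Lindeberg's [7], which was applied to moderate deviations in [4]. Feeding one replacement estimate into another is in the spirit of the inductive proofs of the Berry–Esseen theorem by Bergström and Bolthausen.

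Apart from basic probability, we use two textbook tools.

**Regular variation** [3, §1.5]. Under $\mathrm{RV}_\alpha$, we have $\bar F(u)=u^{-\alpha+o(1)}$, and $\bar F(\lambda u)/\bar F(u)\to\lambda^{-\alpha}$ locally uniformly in $\lambda>0$. If $\alpha>2$ and $c>0$, Potter's bound gives $\bar F(\lambda u)\le C\lambda^{-2}\bar F(u)$ for all $\lambda\ge c$ and large $u$. An asymptotic inverse of a regularly varying function of index $\gamma>0$ is regularly varying of index $1/\gamma$.

**The standard $J_1$ criterion** [2, Theorem 13.3]. Say that a function $Z$ has an *$(\varepsilon,\delta)$-double step* in a compact interval $L$ if there are $u_0<u_1<u_2\le u_0+\delta$ in $L$ with
$$|Z(u_1)-Z(u_0)|>\varepsilon,\qquad |Z(u_2)-Z(u_1)|>\varepsilon.$$
Let $Z_v$ and $Z$ be càdlàg processes, where $Z$ has no fixed discontinuities. Then $Z_v\Rightarrow Z$ in $D(L)$ if the finite-dimensional laws converge and, for every $\varepsilon>0$,
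$$\lim_{\delta\downarrow0}\limsup_{v\to\infty}\mathbb P\big(Z_v\text{ has an }(\varepsilon,\delta)\text{-double step in }L\big)=0.\tag{2}$$
Convergence on every compact interval gives convergence on the half-line or the line [2, §16].

## 2. Reduction to a sum of tail probabilities

Consider the independent random points
$$P_k=\Big(\frac kv,\frac{\hat S_k}a\Big)\ \text{ in regimes 1 and 2},\qquad P_k=\Big(\frac{k-v}a,\frac{\hat S_k-m}a\Big)\ \text{ in regimes 3–5}.$$
Call their coordinates *time* and *height*. Then $X_v(t)$ is the greatest height up to time $t$, and $Y_v(y)$ is the first time at which the height exceeds $y$. Put $\nu_v(B)=\sum_k\mathbb P(P_k\in B)$.

**Lemma 1.** *The conclusion of the Theorem holds if*
$$\nu_v(Q(t,y))\to\Lambda(t,y)\qquad\text{for all }t,y\in I\text{ with }y\ne\beta(t).\tag{H}$$

*Proof.* Each quadrant with corner in $U$ contains finitely many Poisson points. Together with (1), this shows that $X$ and $Y$ are nondecreasing càdlàg maps from $I$ to $I$. By (1), their one-dimensional laws depend continuously on the parameter. Being monotone, they therefore have no fixed discontinuities. Also, $\tau$ is a.s. finite by (H) and the Borel–Cantelli lemma.

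*Step 1: finite-dimensional laws.* Take finitely many corners $(s_j,\eta_j)\in I^2$ off the barrier. Put $B=\bigcup_jQ(s_j,\eta_j)$ and $p_k=\mathbb P(P_k\in B)$. For large $v$,
$$\mathbb P(X_v(s_j)\le\eta_j\ \forall j)=\mathbb P(Y_v(\eta_j)>s_j\ \forall j)=\prod_k(1-p_k).\tag{3}$$
If some corner is below the barrier, then $\sum p_k\to\infty$ and the product tends to $0$.

Otherwise $\sum p_k\to\nu(B)$ by inclusion–exclusion, since intersections of quadrants are quadrants. Moreover, $\max p_k\to0$. Indeed, the monotone functions $s\mapsto\nu_v(Q(s,\eta_j))$, $s\le s_j$, converge to a continuous function that vanishes at the left end of $I$. They therefore converge uniformly, and their largest jumps tend to $0$. Hence the product tends to $e^{-\nu(B)}$.

In both cases the limit of (3) is $\mathbb P(X(s_j)\le\eta_j\ \forall j)$. Since
$$\{Y(\eta)>s\}\subset\{X(s)\le\eta\}\subset\{Y(\eta)\ge s\},$$
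the finite-dimensional laws of both $X_v$ and $Y_v$ converge on $I$.

*Step 2: a double step requires two close points.* Fix $\varepsilon>0$ and compact intervals $L\subset K\subset I$. Put $\kappa=\varepsilon\min(1,\mu)/3$, and take $\delta$ with $\delta\max(1,\mu)\le\kappa$. When $\beta=-\infty$, ignore all conditions involving $\kappa$. Consider the event
$$\Omega_v=\{X_v(L)\cup Y_v(L)\subset K\}\cap\{X_v\ge\beta-\kappa\text{ on }K\}.$$
By monotonicity, its second condition holds if $X_v\ge\beta-\kappa/2$ on a sufficiently fine finite grid. Step 1 thus shows that $\liminf_v\mathbb P(\Omega_v)\to1$ as $K\uparrow I$.

The set $\Gamma=\{(s,\eta)\in K^2:\eta\ge\beta(s)+\kappa\}$ is a compact subset of $U$. We claim that on $\Omega_v$, a double step $u_0<u_1<u_2$ of either process in $L$ produces two distinct points $P_k,P_l\in\Gamma$ whose times or heights differ by at most $\delta$.

For $X_v$, take the points attaining $X_v(u_1)$ and $X_v(u_2)$. Their times lie in $(u_0,u_2]$. Each of them, say $(s,\eta)$, lies in $K^2$ and satisfies
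$$\eta>X_v(u_0)+\varepsilon\ge\beta(s)-\mu\delta-\kappa+\varepsilon\ge\beta(s)+\kappa.$$

For $Y_v$, take the points with times $Y_v(u_0)$ and $Y_v(u_1)$. Each of them, say $(s,\eta)$, has $s+\varepsilon<Y_v(u_2)$, so $u_0<\eta\le X_v(s+\varepsilon)\le u_2$. Thus $s$, $s+\varepsilon$ and $\eta$ lie in $K$, and
$$\eta>X_v(s+\varepsilon)-\delta\ge\beta(s)+\mu\varepsilon-\kappa-\delta\ge\beta(s)+\kappa.$$
This proves the claim.

Let $D_\delta\subset\Gamma^2$ be the compact set of pairs whose times or heights differ by at most $\delta$. By independence and the union bound,
$$\mathbb P\big((P_k,P_l)\in D_\delta\text{ for some }k\ne l\big)\le(\nu_v\otimes\nu_v)(D_\delta).$$
By (H), the deterministic measures $\nu_v$ converge to $\nu$ on rectangles $(s,t]\times(y,z]$ with closure in $U$, hence vaguely on $U$. The upper limit of the right side is therefore at most $(\nu\otimes\nu)(D_\delta)$. This tends to $0$ as $\delta\downarrow0$, because $\nu$ has a density. Letting $K\uparrow I$ proves (2) for both processes.

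*Step 3: the endpoint $0$ in regimes 1 and 2.* On $[0,h]$ we have $0\le Y_v\le Y_v(h)$ and $|X_v|\le|X_v(h)|+o(1)$. In regime 2 this uses $X_v\ge-\mu/a$. Since $X(h),Y(h)\to0$ in probability as $h\downarrow0$, both Step 1 and (2) extend to intervals $[0,T]$. ∎

## 3. One tail estimate for all regimes

**Lemma 2.** *Let $0<p\le3$ and $\mathbb E|\zeta|^p<\infty$. Let $g$ be centered normal with variance $\rho^2\ge0$, and suppose that $\mathbb E\zeta^i=\mathbb Eg^i$ for all integers $1\le i<p$. Let $T_k$ and $G_k$ be sums of $k$ independent copies of $\zeta$ and $g$, respectively. Then, for $k\ge1$ and $0<h\le d\le x/3$,*
$$\begin{aligned}\mathbb P(T_k>x)&\le\mathbb P(G_k>x-h)+k\,\mathbb P(\zeta>x-2d)+Ckh^{-p}q,\\ \mathbb P(T_k>x)&\ge\mathbb P(G_k>x+h)+k\,\mathbb P(\zeta>x+2d)-Ckh^{-p}q,\end{aligned}$$
*where*
$$q=kd^{-p}+\exp\big(-d^2/(8\rho^2k)\big).$$
*The exponential is read as $0$ if $\rho=0$. The constant $C$ does not depend on $k,h,d,x$.*

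*Proof.* Fix a smooth function $\varphi$ with $\mathbf 1_{(1,\infty)}\le\varphi\le\mathbf 1_{(0,\infty)}$. At any point, its Taylor polynomial of degree $l=\lceil p\rceil-1$ has error at most $C\min(|u|^l,|u|^{l+1})\le C|u|^p$ for an increment $u$. The moments of $\zeta$ and $g$ agree up to order $l$. So for every function of the form $f(u)=\varphi((\pm u-c)/h)$,
$$\Delta(w):=\mathbb Ef(w+\zeta)-\mathbb Ef(w+g)\quad\text{satisfies}\quad\sup_w|\Delta(w)|\le Ch^{-p}.\tag{4}$$
Take all summands independent and replace them one at a time:
$$\mathbb Ef(T_k)-\mathbb Ef(G_k)=\sum_{j=1}^k\mathbb E\Delta(W_j),\qquad W_j=\sum_{i<j}\zeta_i+\sum_{j<i\le k}g_i.\tag{5}$$

First apply the same replacement to $W_j$ itself, with the two test functions $\varphi(\pm2u/d-1)$. By (4) with $h=d/2$,
$$\mathbb P(|W_j|>d)\le\mathbb P(|G_{k-1}|>d/2)+Ckd^{-p}\le Cq.\tag{6}$$

Now take $f(u)=\varphi((u-c)/h)$ with $c\in\{x-h,x\}$. If $|w|\le d$, then
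$$\mathbf 1_{\{u>x+2d\}}\le f(w+u)\le\mathbf 1_{\{u>x-2d\}}.$$
Since $x-2d\ge d$, for these $w$ we get
$$\mathbb P(\zeta>x+2d)-\mathbb P(g>d)\le\Delta(w)\le\mathbb P(\zeta>x-2d).$$
On the event $|W_j|>d$, use (4) and (6). This gives
$$(1-Cq)\,\mathbb P(\zeta>x+2d)-\mathbb P(g>d)-Ch^{-p}q\ \le\ \mathbb E\Delta(W_j)\ \le\ \mathbb P(\zeta>x-2d)+Ch^{-p}q.$$
The two extra terms on the left are also $O(h^{-p}q)$. Indeed, $\mathbb P(\zeta>x+2d)\le Ch^{-p}$ by Markov's inequality, and
$$\mathbb P(g>d)\le e^{-d^2/(2\rho^2)}\le Cd^{-p}e^{-d^2/(8\rho^2)}\le Ch^{-p}q.$$
Substitute into (5), taking $c=x-h$ for the upper bound and $c=x$ for the lower bound. ∎

## 4. Proof of the Theorem

By Lemma 1, it suffices to verify (H). Fix $t,y\in I$ with $y\ne\beta(t)$, and fix $\varepsilon\in(0,1/3)$.

### 4.1. Regimes 1 and 2

Take $\zeta=\xi$ if $\alpha\le1$, and $\zeta=\xi-\mu$ if $\alpha>1$. Apply Lemma 2 with
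$$g=0,\qquad 3\alpha/4<p<\alpha,\qquad x=ya,\qquad h=d=\varepsilon x.$$
The Gaussian terms vanish. Since $a=v^{2/\alpha+o(1)}$, the errors for $k\le tv$ sum to $O(v^3a^{-2p})=o(1)$. Also,
$$\sum_{k\le tv}k\,\mathbb P\big(\zeta>(1\pm2\varepsilon)ya\big)\to\tfrac12t^2\big((1\pm2\varepsilon)y\big)^{-\alpha}.$$
Letting $\varepsilon\downarrow0$ gives
$$\sum_{k\le tv}\mathbb P(T_k>ya)\to\tfrac12t^2y^{-\alpha}.$$
This is (H) in regime 2, and in regime 1 when $\alpha\le1$.

In the rest of regime 1 we have $a/v\to\infty$; for $\alpha=2$ this follows from $(a/v)^2\sim\ell(a)$. The centering $\mu k$ is then $o(a)$ uniformly in $k\le tv$. It can be dropped because the limit is continuous in $y$.

### 4.2. Regimes 3–5

Set $\alpha=3$ in regimes 4 and 5. In all three regimes, $\mathbb E\xi^p<\infty$ for $0<p<\alpha$. Take $\zeta=\xi-\mu$ and $\rho=\sigma$, and put
$$n=\lfloor v+ta\rfloor,\qquad x=m+ya-\mu n,\qquad x_j=x+\mu j,\qquad z=\frac x{\sigma\sqrt n}.$$
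Then
$$\nu_v(Q(t,y))=\sum_{j=0}^{n-1}\mathbb P(T_{n-j}>x_j).\tag{7}$$

In regimes 3 and 5 we may assume $y>\mu t$, since (H) for smaller $y$ then follows by monotonicity. In these regimes $x\sim(y-\mu t)a$, while in regime 4, $x\sim\sigma\sqrt{v\log v}$. Consequently,
$$n\sim v,\qquad x=n^{1/(\alpha-1)+o(1)},\qquad\frac z{\sqrt{\log n}}\to\theta:=\begin{cases}\infty&\text{in regime 3},\\1&\text{in regime 4},\\(y-\mu t)/r&\text{in regime 5}.\end{cases}\tag{8}$$
For regime 3 with $\alpha=3$, the last limit follows from $a^2\sim v\ell(a)$ and $\log a\sim\frac12\log v$.

**The error.** Apply Lemma 2 to each term of (7), with
$$1+\alpha/2\le p<\alpha,\qquad d=\varepsilon x_j,\qquad h=\delta x_j,\qquad\delta=(\log n)^{-2}.$$
For large $n$ we have $d\ge\sqrt n$. So by (8), uniformly in $j$,
$$q\le n^{-(\alpha-2)/4}+e^{-\varepsilon^2z^2/8}\le n^{-c},$$
where $c>0$ does not depend on $p$. The errors therefore sum to at most
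$$Cn^{1-c}\delta^{-p}x^{1-p}=n^{(\alpha-p)/(\alpha-1)-c+o(1)}.$$
Fix $p$ so close to $\alpha$ that this tends to $0$. We obtain
$$N_++J_+-o(1)\le\nu_v(Q(t,y))\le N_-+J_-+o(1),\tag{9}$$
where the normal sums and the jump sums are
$$N_\pm=\sum_{j=0}^{n-1}\bar\Phi\Big(\frac{(1\pm\delta)x_j}{\sigma\sqrt{n-j}}\Big),\qquad J_\pm=\sum_{j=0}^{n-1}(n-j)\,\bar F\big(\mu+(1\pm2\varepsilon)x_j\big).$$

**The jump sums.** In regime 4,
$$J_\pm=o\Big(n\sum_{j\ge0}x_j^{-3}\log x_j\Big)=o(nx^{-2}\log x)=o(1).$$
In regimes 3 and 5 we have $na\bar F(a)\to1$. Write $J_\pm$ as an integral over $u\ge0$ by setting $j=\lfloor ua\rfloor$. Potter's bound dominates the integrand by $C(1+u)^{-2}$, so
$$J_\pm\to(1\pm2\varepsilon)^{-\alpha}\int_0^\infty(y-\mu t+\mu u)^{-\alpha}\,du=(1\pm2\varepsilon)^{-\alpha}\,\frac{(y-\mu t)^{1-\alpha}}{\mu(\alpha-1)}.$$

**The normal sums.** In regime 3, $N_\pm\le n\bar\Phi(z/2)\to0$ by (8).

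In regimes 4 and 5, $z$ is of order $\sqrt{\log n}$. The relation $\bar\Phi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$ shows that, as $z\to\infty$,
$$\bar\Phi(z+w/z)/\bar\Phi(z)\to e^{-w}\quad\text{locally uniformly in }w.\tag{10}$$
It also shows that this ratio is at most $Ce^{-w}$ for $w\ge-1$ and $z\ge2$.

Put $b=\sigma\sqrt n/z$ and $j=\lfloor ub\rfloor$. The argument of $\bar\Phi$ in $N_\pm$ is
$$(1\pm\delta)\Big(1-\frac jn\Big)^{-1/2}\Big(z+\frac{\mu j}{bz}\Big).$$
Since $\delta z^2\to0$ and $z^2b/n\to0$, this equals $z+(\mu u+o(1))/z$ for fixed $u$. For large $n$ it is at least $z+(\mu u/2-1)/z$ whenever $0\le j<n$. Dominated convergence gives
$$N_\pm\sim b\,\bar\Phi(z)\int_0^\infty e^{-\mu u}\,du=\frac{b\,\bar\Phi(z)}\mu.$$

In regime 5 this is $n^{(1-\theta^2)/2+o(1)}$. It tends to $0$ if $y>\mu t+r$, and to $\infty$ if $y<\mu t+r$.

In regime 4, put $z_v=\Phi^{-1}(1-1/a)\sim\sqrt{\log v}$. We have $x=\sigma\sqrt v\,z_v+(y-\mu t)a+O(1)$ and $n/v=1+O(v^{-1/2})$. Hence
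$$z=z_v+\frac{y-\mu t+o(1)}{z_v},\qquad b\sim a.$$
Since $a\bar\Phi(z_v)=1$, relation (10) gives $N_\pm\to e^{\mu t-y}/\mu$.

Substituting these limits into (9) and letting $\varepsilon\downarrow0$ proves (H) in regimes 3–5. This completes the proof of the Theorem. ∎

### 4.3. The parametrization in [5]

In regimes 1 and 2, the proof applies to any family of pairs $(v,a)$ tending to infinity with $v^2\bar F(a)\to1$. Taking $a$ as the parameter and $v=\bar F(a)^{-1/2}$ gives
$$\big(\bar F(a)^{1/2}\,\tau(ya)\big)_{y\ge0}\Rightarrow Y,\qquad a\to\infty.$$
In regimes 3 and 5, $a$ is an asymptotic inverse of $1/(u\bar F(u))$, so $a(v/\mu)\sim\mu^{-1/(\alpha-1)}a(v)$. Replacing $v$ by $v/\mu$ gives
$$\Big(\frac{\tau(v+ya(v/\mu))-v/\mu}{\mu^{-1/(\alpha-1)}a(v)}\Big)_{y\in\mathbb R}\Rightarrow Y.$$
These are the forms stated in [5]. Regime 4 needs no change of parameter.

## 5. The condition in regime 4 is necessary

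This section is not needed for the Theorem.

**Proposition.** *Let $0<\sigma<\infty$, and define $a$ and $m$ as in regime 4. If $(M(v)-m)/a$ converges in law, then $\bar F(u)=o(u^{-3}\log u)$.*

*Proof.* Take $v=n\in\mathbb N$, and put $B=\sigma\sqrt{n\log n}$, $k=n-\lfloor B\rfloor$ and $u_n=(\mu+4)B$. Since $m-\mu n\sim B$ and $a=o(B)$, we have $\mathbb P(M(n)\le\mu n+2B)\to1$. By independence, $\sum_{j\le n}\mathbb P(S_j>\mu n+2B)\to0$. The terms increase with $j$, so
$$B\,\mathbb P(S_k>\mu n+2B)\to0.$$

Write $S_k=\xi_1+\dots+\xi_k$, and consider the $k$ disjoint events
$$\Big\{\xi_i>u_n,\quad\max_{j\le k,\,j\ne i}\xi_j\le u_n,\quad S_k-\xi_i>\mu(k-1)-B\Big\},\qquad i\le k.$$
By independence and Chebyshev's inequality, each has probability $(1-o(1))\bar F(u_n)$. For large $n$, each implies $S_k>\mu n+2B$. Hence $nB\bar F(u_n)\to0$. Finally, $nB$ is of order $u_n^3/\log u_n$, the ratio $u_{n+1}/u_n$ tends to $1$, and $\bar F$ is monotone. The claim follows. ∎
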